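\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Relative strong convexity of sandwiched entropies]{Relative Strong Convexity of Sandwiched Entropies and Dimension-Free Computation of Barycentres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that on the whole positive definite cone the Hessian of the sandwiched quasi-relative entropy of order $0<t\le 2$ lies between two constant multiples of the Hessian of $\tr X^t$, and we find the best constants. For the associated barycentre problem, with $0<t<1$ and data of condition number $\kappa$, this lowers the iteration count from order $\kappa^{3-2t}$ to order $\kappa^{1-t}$. For the Bures--Wasserstein barycentre we deduce that the standard fixed point iteration reduces the error by the factor $1-1/\kappa$ at each step, in every dimension and from every starting point. We also determine its worst asymptotic rate.
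\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH$ is the real vector space of $n\times n$ Hermitian matrices with the inner product $\langle X,Y\rangle=\tr XY$, and $\PP$ is the cone of its positive definite elements. The operator, trace and Hilbert--Schmidt norms are written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For $t>0$ the \emph{sandwiched quasi-relative entropy} of $A,X\in\PP$ is
\[
F_t(A,X)=\tr\left(A^{\frac{1-t}{2t}}XA^{\frac{1-t}{2t}}\right)^t .
\]
See \cite{mds,wwy}. The function $F=F_{1/2}$ is the \emph{fidelity}, and the \emph{Bures--Wasserstein distance} $d$ is given by
\[
d^2(A,X)=\tfrac12\tr(A+X)-F(A,X).
\]

Fix positive weights $w_1,\dots,w_m$ with sum $1$ and matrices $A_1,\dots,A_m$ with
\[
0<\alpha I\le A_j\le\beta I,\qquad\text{and put}\quad\kappa=\beta/\alpha .
\]
For $0<t<1$ the \emph{barycentre problem} is to minimise over $\PP$ the function
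\[
\varphi_t(X)=\sum_{j=1}^m w_j\left[\tr\big((1-t)A_j+tX\big)-F_t(A_j,X)\right].
\]
When $t=1/2$ this is $\sum w_jd^2(A_j,X)$, and the problem is that of finding the Wasserstein barycentre of Gaussian measures. See \cite{ac,bjl2}. The gradient of $\varphi_t$ is $t(I-T(X))$, where
\[
T(X)=\sum_{j=1}^m w_jT_j(X),\qquad
T_j(X)=X^{-\frac12}\left(X^{\frac12}A_j^{\frac{1-t}{t}}X^{\frac12}\right)^tX^{-\frac12}.
\]
There is exactly one minimiser $X_*$, and it satisfies $T(X_*)=I$ and $\alpha I\le X_*\le\beta I$ \cite[Section 4]{bjl}. We measure the error at $X$ by
\[
\Delta(X)=\varphi_t(X)-\varphi_t(X_*).
\]

The main theorem of Bhatia, Jain and Lim \cite{bjl} concerns $f(X)=F_t(A,X)$ with $0<t<1$. It says that if both $A$ and $X$ lie between $\alpha I$ and $\beta I$, then
\begin{equation}\label{E:BJL}
t(1-t)\alpha^{1-t}\beta^{t-2}\le-\nabla^2f(X)\le t(1-t)\beta^{1-t}\alpha^{t-2}.
\end{equation}
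Hence the gradient projection method reduces the error by a factor $\varepsilon$ in about $\kappa^{3-2t}\log(1/\varepsilon)$ steps. Nesterov's acceleration replaces $\kappa^{3-2t}$ by its square root.

Later work has concentrated on the case $t=1/2$ and on the \emph{fixed point iteration}
\begin{equation}\label{E:FP}
X_{k+1}=K(X_k),\qquad K(X)=T(X)\,X\,T(X),
\end{equation}
of \'Alvarez-Esteban, del Barrio, Cuesta-Albertos and Matr\'an \cite{abcm}. This is Riemannian gradient descent with unit step \cite{zp}, and it is the method used in practice. Chewi, Maunu, Rigollet and Stromme \cite{cmrs} proved that it converges linearly, with a bound that deteriorates exponentially in $n$. See \cite{brt,sra} for linear convergence of more general iterations. Altschuler, Chewi, Gerber and Stromme \cite{acgs} obtained the dimension-free count $O(\kappa^{5/2}\log(1/\varepsilon))$ by shortening the step to $1/(2\kappa)$. Recently Afham \cite{af} obtained $\kappa^{3/2}\log(1/\varepsilon)$ by keeping the unit step and clipping the spectrum of each iterate to $[\alpha,\beta]$. Both modifications serve to keep the least eigenvalue of the iterates away from zero. Neither paper gives a dimension-free rate for \eqref{E:FP} itself, and we know of none elsewhere.

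Our approach is to compare $\nabla^2f(X)$ with the Hessian of $\tr X^t$ rather than with the identity. Comparisons of this kind are called \emph{relative} strong convexity and smoothness \cite{bbt,lfn}. Here they remove every restriction on $X$. We write $D^2f(X)(Y,Y)=\langle\nabla^2f(X)(Y),Y\rangle$. Our main theorem is as follows.

\begin{thm}\label{T:main}
Let $A\in\PP$, $f(X)=F_t(A,X)$ and $h(X)=\tr X^t$. If $0<t\le2$ and $t\neq1$, then for all $X\in\PP$ and all nonzero $Y\in\HH$
\begin{equation}\label{E:main}
\lambda_{\min}(A^{1-t})\le\frac{D^2f(X)(Y,Y)}{D^2h(X)(Y,Y)}\le\lambda_{\max}(A^{1-t}).
\end{equation}
For each $A$ both bounds are attained. If $t>2$ and $A$ is not a multiple of $I$, then the quotient has infimum $0$ and supremum $\infty$.
\end{thm}

The inequalities \eqref{E:BJL} follow from \eqref{E:main}. Of the ratio $\kappa^{3-2t}$ between their two sides, the factor $\kappa^{2-t}$ comes from $h$ alone, and an algorithm adapted to $h$ avoids it. For $0<t<1$ let
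\[
\mathcal D_t(Y,X)=\tr\left[(1-t)X^t+tX^{t-1}Y-Y^t\right]
\]
be the Bregman distance of the convex function $-h$.

\begin{cor}\label{C:mirror}
Let $0<t<1$ and $\rho=1-\kappa^{t-1}$. For every $X_0\in\PP$ the iteration
\begin{equation}\label{E:MD}
X_{k+1}=\left[X_k^{t-1}+\beta^{t-1}\big(I-T(X_k)\big)\right]^{\frac1{t-1}}
\end{equation}
is well defined, and $\mathcal D_t(X_*,X_k)\le\rho^k\,\mathcal D_t(X_*,X_0)$. If $X_0=\beta I$, then for $k\ge1$
\begin{equation}\label{E:MDrate}
\Delta(X_k)\le\frac{\rho^k}{1-\rho^k}\,\Delta(X_0),
\end{equation}
and so $\Delta(X_k)\le\varepsilon\Delta(X_0)$ once $k\ge\kappa^{1-t}\log(1+1/\varepsilon)$.
\end{cor}

For the Bures--Wasserstein barycentre this gives $\kappa^{1/2}$ in place of the $\kappa^{3/2}$ of \cite{af}. With an additional argument, Theorem \ref{T:main} also gives a dimension-free rate for the unmodified iteration \eqref{E:FP}.

\begin{thm}\label{T:FP}
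Let $t=1/2$. For every $X\in\PP$
\begin{equation}\label{E:PL}
\Delta(X)\le\kappa\,d^2(X,K(X))
\end{equation}
and
\begin{equation}\label{E:FPrate}
\Delta(K(X))\le\left(1-\frac1\kappa\right)\Delta(X).
\end{equation}
If $\Delta(X)\le\alpha/8$, then both inequalities hold with $2\sqrt\kappa$ in place of $\kappa$.
\end{thm}

An estimate of the form \eqref{E:PL} is called a Polyak--\L{}ojasiewicz inequality. Its use in this problem goes back to \cite{cmrs}. The version in \cite{af} has the constant $\kappa^{3/2}$ and requires $\alpha I\le X\le\beta I$. We will see that the constant $\kappa$ in \eqref{E:PL} and \eqref{E:FPrate} is optimal up to a factor of order $\log^2\kappa$. Near the barycentre we can give the exact worst case.

\begin{thm}\label{T:local}
Let $t=1/2$. Then
\begin{equation}\label{E:local}
\limsup_{X\to X_*}\frac{\Delta(K(X))}{\Delta(X)}\le\left(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\right)^4 .
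\end{equation}
For every $\alpha\le\beta$ equality holds for a pair of $2\times2$ matrices.
\end{thm}

Section 2 collects the formulae for derivatives. Theorem \ref{T:main} is proved in Section 3, Corollary \ref{C:mirror} in Section 4, and Theorems \ref{T:FP} and \ref{T:local} in Section 5. The Appendix shows that Theorem \ref{T:FP} is nearly optimal.

\section{Gradient and Hessian Computations}

For $B\in\PP$ and $t>0$ put
\[
f_B(X)=\tr\left(B^{\frac12}XB^{\frac12}\right)^t=h\left(B^{\frac12}XB^{\frac12}\right).
\]
Thus $F_t(A,\cdot)=f_B$ for $B=A^{(1-t)/t}$, and $f_{cI}=c^th$ for $c>0$. The formulae \eqref{E:grad} and, for $t<1$, \eqref{E:Hess} below are from \cite{bjl}. We include their short derivations.

\begin{lem}\label{L:grad}
We have
\begin{equation}\label{E:grad}
\nabla f_B(X)=t\,X^{-\frac12}\left(X^{\frac12}BX^{\frac12}\right)^tX^{-\frac12}.
\end{equation}
If $0<t<1$, this is an increasing function of $B$. In particular, for such $t$ and all $X\in\PP$,
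\begin{equation}\label{E:Tbound}
\alpha^{1-t}X^{t-1}\le T_j(X)\le\beta^{1-t}X^{t-1}.
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla h(X)=tX^{t-1}$, the chain rule gives
\[
\nabla f_B(X)=t\,B^{\frac12}\left(B^{\frac12}XB^{\frac12}\right)^{t-1}B^{\frac12}.
\]
Now use the identity $M(M^*M)^{t-1}M^*=(MM^*)^t$ with $M=X^{1/2}B^{1/2}$. For $0<t<1$ the function $x^t$ is operator monotone, and hence \eqref{E:grad} increases with $B$. Comparing $A_j^{(1-t)/t}$ with $\alpha^{(1-t)/t}I$ and $\beta^{(1-t)/t}I$ we get \eqref{E:Tbound}.
\end{proof}

Choose an orthonormal basis in which $X=\mathrm{diag}(x_1,\dots,x_n)$. The Daleckii--Krein formula \cite[Theorem V.3.3]{rbh}, applied to $\nabla h$, gives
\begin{equation}\label{E:DK}
D^2h(X)(Y,Y)=t\sum_{i,j}\frac{x_i^{t-1}-x_j^{t-1}}{x_i-x_j}\,|y_{ij}|^2,
\end{equation}
the quotient being read as $(t-1)x_i^{t-2}$ if $x_i=x_j$. For $Y\ne0$ this has the sign of $t-1$. For $0<t<2$, $t\ne1$, define a positive measure on $(0,\infty)$ by
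\[
d\mu(\lambda)=\frac{\sin t\pi}{(1-t)\pi}\,\lambda^{t-1}\,d\lambda .
\]

\begin{lem}\label{L:Hess}
Let $0<t<2$, $t\ne1$, and $C_\lambda=(\lambda B^{-1}+X)^{-1}$. Then
\begin{equation}\label{E:Hess}
D^2f_B(X)(Y,Y)=t(t-1)\int_0^\infty\tr\left(C_\lambda YC_\lambda Y\right)d\mu(\lambda).
\end{equation}
\end{lem}

\begin{proof}
Euler's beta integral gives $\int_0^\infty(\lambda+x)^{-2}d\mu(\lambda)=x^{t-2}$. Integrating with respect to $x$, we find
\[
\frac{x^{t-1}-y^{t-1}}{x-y}=(t-1)\int_0^\infty\frac{d\mu(\lambda)}{(\lambda+x)(\lambda+y)}.
\]
With \eqref{E:DK} this proves \eqref{E:Hess} for $B=I$. In general, replace $X$ and $Y$ by $B^{1/2}XB^{1/2}$ and $B^{1/2}YB^{1/2}$, and note that $B^{1/2}(\lambda I+B^{1/2}XB^{1/2})^{-1}B^{1/2}=C_\lambda$.
\end{proof}

\section{Relative strong convexity}

In \cite{bjl} the matrix $C_\lambda$ is estimated by scalars. We keep $X$ intact and vary only $B$.

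\begin{prop}\label{P:mono}
Let $0<t\le2$, $t\ne1$, and $0<B\le B'$. Then for all $X\in\PP$ and $Y\in\HH$
\[
\frac{D^2f_B(X)(Y,Y)}{t-1}\le\frac{D^2f_{B'}(X)(Y,Y)}{t-1}.
\]
\end{prop}

\begin{proof}
Let $C=(\lambda B^{-1}+X)^{-1}$ and $C'=(\lambda B'^{-1}+X)^{-1}$. Inversion reverses order, so $0<C\le C'$. Since $YCY$ and $YC'Y$ are positive semidefinite,
\[
\tr(CYCY)\le\tr(C'YCY)=\tr(CYC'Y)\le\tr(C'YC'Y).
\]
For $t<2$ the assertion now follows from \eqref{E:Hess}. For $t=2$ we have $D^2f_B(X)(Y,Y)=2\tr(BYBY)$, and the same inequality applies with $C=B$ and $C'=B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $B=A^{(1-t)/t}$, and let $c_1$ and $c_2$ be its least and greatest eigenvalues. Then $c_1^t$ and $c_2^t$ are the least and greatest eigenvalues of $A^{1-t}$. Apply Proposition \ref{P:mono} to $c_1I\le B\le c_2I$, recall that $f_{cI}=c^th$, and divide by the positive number $D^2h(X)(Y,Y)/(t-1)$. This gives \eqref{E:main}.

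If $v$ is a unit vector with $Av=\lambda v$, then $f(I+svv^*)$ and $h(I+svv^*)$ equal $\lambda^{1-t}(1+s)^t$ and $(1+s)^t$ up to additive constants. So both bounds are attained at $X=I$.

Now let $t>2$. The quotient in \eqref{E:DK} extends continuously to $[0,\infty)^2$, and vanishes only at $x_i=x_j=0$. Hence $D^2h(X)(Y,Y)$ extends continuously to positive semidefinite $X$, and it is zero exactly when $XY=0$. It follows that $D^2f_B(X)(Y,Y)$ also extends continuously, and is zero exactly when $XBY=0$. If $A$ is not a multiple of $I$, there is a vector $u$ such that $u$ and $Bu$ are linearly independent. Take $X=uu^*+\varepsilon I$ and $Y=vv^*$, and let $\varepsilon\to0$. If $v$ is orthogonal to $Bu$ but not to $u$, the quotient in \eqref{E:main} tends to $0$. If $v$ is orthogonal to $u$ but not to $Bu$, it tends to $\infty$.
\end{proof}

If $0<t<1$ and $\alpha I\le X\le\beta I$, then \eqref{E:DK} and the mean value theorem give
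\begin{equation}\label{E:hbound}
t(1-t)\beta^{t-2}\le-\nabla^2h(X)\le t(1-t)\alpha^{t-2}.
\end{equation}
Thus \eqref{E:main} contains \eqref{E:BJL}. No other reference function chosen independently of $A$ can give a ratio of constants smaller than $\kappa^{1-t}$, because $F_t(\beta I,\cdot)=\kappa^{1-t}F_t(\alpha I,\cdot)$.

We will use Theorem \ref{T:main} in the following integrated form.

\begin{cor}\label{C:Breg}
Let $0<t<1$, $a=\alpha^{1-t}$ and $b=\beta^{1-t}$. For all $X,Y\in\PP$
\begin{equation}\label{E:Breg}
a\,\mathcal D_t(Y,X)\le\varphi_t(Y)-\varphi_t(X)-\langle\nabla\varphi_t(X),Y-X\rangle\le b\,\mathcal D_t(Y,X).
\end{equation}
\end{cor}

\begin{proof}
By \eqref{E:main} the functions $\varphi_t+ah$ and $-bh-\varphi_t$ are convex on $\PP$. The two inequalities say that these functions lie above their tangent planes at $X$.
\end{proof}

The argument extends to the two-parameter entropies of \cite{ad}.

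\begin{cor}
Let $0<t\le z<1$ and $\alpha I\le A\le\beta I$, and put
\[
g(X)=\tr\left(A^{\frac{1-t}{2z}}X^{\frac tz}A^{\frac{1-t}{2z}}\right)^z .
\]
Then $g(X)-\alpha^{1-t}\tr X^t$ and $\beta^{1-t}\tr X^t-g(X)$ are concave on $\PP$.
\end{cor}

\begin{proof}
Form the functions $f_B$ with the exponent $z$. If $B\le B'$, then $f_{B'}-f_B$ is concave by Proposition \ref{P:mono}, and increasing by Lemma \ref{L:grad}. Its composition with the operator concave map $X\mapsto X^{t/z}$ is therefore concave. Apply this to $\alpha^{(1-t)/z}I\le A^{(1-t)/z}\le\beta^{(1-t)/z}I$.
\end{proof}

The choice $t=1-z$ gives $g(X)=F_z(X,A)$. So for $1/2\le z<1$ the sandwiched entropy obeys bounds of the same kind in its first variable.

\section{Mirror Descent Algorithm}

The iteration \eqref{E:MD} is mirror descent for $\varphi_t$ with the reference function $-h$. Like a step of gradient projection, each step needs one evaluation of $T$ and one spectral decomposition. Once \eqref{E:Tbound} and \eqref{E:Breg} are available, the convergence argument is that of Lu, Freund and Nesterov \cite{lfn}. See also \cite{bbt}.

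\begin{proof}[Proof of Corollary \ref{C:mirror}]
Let $a=\alpha^{1-t}$ and $b=\beta^{1-t}$, so that $\rho=1-a/b$. By \eqref{E:Tbound},
\[
X_k^{t-1}+b^{-1}\big(I-T(X_k)\big)\ge b^{-1}I .
\]
Hence $X_{k+1}$ is well defined, and $0<X_{k+1}\le\beta I$. Consider the function
\[
\psi(Y)=\varphi_t(X_k)+\langle\nabla\varphi_t(X_k),Y-X_k\rangle+b\,\mathcal D_t(Y,X_k).
\]
Its gradient $t(I-T(X_k))+bt(X_k^{t-1}-Y^{t-1})$ vanishes at $Y=X_{k+1}$. Since $\psi$ differs from $-bh$ by an affine function,
\[
\psi(Y)=\psi(X_{k+1})+b\,\mathcal D_t(Y,X_{k+1}).
\]
By \eqref{E:Breg} we have $\varphi_t\le\psi\le\varphi_t+(b-a)\mathcal D_t(\cdot,X_k)$. Therefore, for all $Y\in\PP$,
\[
\varphi_t(X_{k+1})+b\,\mathcal D_t(Y,X_{k+1})\le\varphi_t(Y)+b\rho\,\mathcal D_t(Y,X_k).
\]
The choice $Y=X_k$ shows that $\Delta(X_k)$ is nonincreasing. With $\delta_k=\mathcal D_t(X_*,X_k)$, the choice $Y=X_*$ gives
\[
0\le\Delta(X_i)\le b(\rho\,\delta_{i-1}-\delta_i),\qquad i\ge1 .
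\]
In particular $\delta_k\le\rho^k\delta_0$. Multiply the last display by $\rho^{k-i}$ and sum over $1\le i\le k$. Since $\Delta(X_k)\le\Delta(X_i)$ and $b(1-\rho)=a$, we obtain
\[
(1-\rho^k)\,\Delta(X_k)\le a\rho^k\delta_0 .
\]

It remains to show that $a\delta_0\le\Delta(X_0)$ when $X_0=\beta I$. For $0<x\le\beta$,
\[
\int_x^\beta(s-x)s^{t-2}\,ds\le\int_x^\beta(\beta-s)s^{t-2}\,ds,
\]
because $s^{t-2}$ is decreasing. Multiplied by $t(1-t)$ and summed over the eigenvalues $x$ of $X_*$, this reads $\mathcal D_t(X_*,\beta I)\le\mathcal D_t(\beta I,X_*)$. Finally, $a\mathcal D_t(\beta I,X_*)\le\Delta(\beta I)$ by \eqref{E:Breg}.
\end{proof}

The first inequality in \eqref{E:hbound} needs only $X\le\beta I$. So for $k\ge1$ we also have convergence in norm:
\[
\|X_k-X_*\|_2^2\le\frac{2\beta^{2-t}}{t(1-t)}\,\rho^k\,\mathcal D_t(X_*,X_0).
\]

\section{Fixed Point Algorithm}

From now on $t=1/2$, $\varphi=\varphi_{1/2}$, $a=\sqrt\alpha$ and $b=\sqrt\beta$. The definitions give
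\begin{equation}\label{E:Ric}
T_j(X)\,X\,T_j(X)=A_j,\qquad 2d^2(X,K(X))=\tr\left[(T(X)-I)^2X\right].
\end{equation}
By the polar decomposition, for any square matrices $M$ and $N$,
\begin{equation}\label{E:tracenorm}
F(MM^*,NN^*)=\|M^*N\|_1 .
\end{equation}
The next lemma is the known smoothness of $\varphi$ along Bures--Wasserstein geodesics. See \cite{abcm,bjl2,cmrs}.

\begin{lem}\label{L:smooth}
Let $X,Z\in\PP$ and $T=T(X)$. Then
\[
2\varphi(ZXZ)-2\varphi(X)\le\tr\left[(Z-T)^2X\right]-\tr\left[(I-T)^2X\right].
\]
\end{lem}

\begin{proof}
By \eqref{E:Ric} and \eqref{E:tracenorm},
\[
F(A_j,ZXZ)=\big\|X^{\frac12}T_j(X)ZX^{\frac12}\big\|_1\ge\mathrm{Re}\tr\big(T_j(X)ZX\big),
\]
with equality at $Z=I$. Hence $2\varphi(ZXZ)\le c+\tr[(Z-T)^2X]$, where $c$ does not depend on $Z$, again with equality at $Z=I$.
\end{proof}

The special cases $Z=T$ and $X=X_*$ are
\begin{align}
\Delta(K(X))&\le\Delta(X)-d^2(X,K(X)),\label{E:descent}\\
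2\Delta(ZX_*Z)&\le\tr\left[(I-Z)^2X_*\right].\label{E:nearopt}
\end{align}

The usual route from strong convexity to \eqref{E:PL} compares $X$ directly with $X_*$. This produces a term that is large when $X$ has small eigenvalues. Instead, we compare $X$ with a matrix $ZX_*Z$ that has been shrunk in the offending directions, and we bound the cost of the shrinking by \eqref{E:nearopt}.

\begin{proof}[Proof of Theorem \ref{T:FP}]
By \eqref{E:descent} it is enough to prove the assertions about \eqref{E:PL}. Put
\[
L=X^{\frac12},\qquad G=T(X)-I,\qquad W=L^{\frac12}GL^{\frac12}.
\]
Since $L+W=L^{1/2}T(X)L^{1/2}$, the inequalities \eqref{E:Tbound} give
\begin{equation}\label{E:LW}
aI\le L+W\le bI .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{E:Ric},
\begin{equation}\label{E:W}
\tr W^2=\tr(GLGL)\le\|GL\|_2^2=2d^2(X,K(X)).
\end{equation}

The first inequality in \eqref{E:Breg} says that for all $Y\in\PP$
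\[
2\varphi(X)-2\varphi(Y)\le\tr G(Y-X)-a\tr\left(L+L^{-1}Y-2Y^{\frac12}\right).
\]
For any $S\in\PP$, expanding $\|S^{1/2}Y^{1/2}-aS^{-1/2}\|_2^2\ge0$ gives $2a\tr Y^{1/2}\le\tr SY+a^2\tr S^{-1}$. Since $\tr GX=\tr LW$, we get
\[
2\varphi(X)-2\varphi(Y)\le\tr\left[(S+G-aL^{-1})Y\right]+a^2\tr S^{-1}-\tr\left[L(aI+W)\right].
\]
Let $p$ be a function that is positive on the spectrum of $W$, and take $S=L^{-1/2}p(W)L^{-1/2}$. With the notation
\[
p_1(x)=p(x)+x-a,\qquad p_2(x)=\frac{a^2}{p(x)}-a-x,\qquad R=L^{-\frac12}p_1(W)L^{-\frac12},
\]
the last inequality becomes
\begin{equation}\label{E:key}
2\varphi(X)-2\varphi(Y)\le\tr RY+\tr L\,p_2(W).
\end{equation}

We choose $p$, and with it $p_1$ and $p_2$, as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & p(x) & p_1(x) & p_2(x)\\ \hline
x\le0 & a-x & 0 & x^2/(a-x)\\
x\ge0 & \ a^2/(a+x)\ & \ x^2/(a+x)\ & 0
\end{array}
\]
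Then $R\ge0$. Let $Z=(I+R)^{-1}$ and $Y=ZX_*Z$, and add \eqref{E:nearopt} to \eqref{E:key}. Since $ZRZ+(I-Z)^2=R(I+R)^{-1}$, the result is
\begin{equation}\label{E:two}
2\Delta(X)\le\tr\left[R(I+R)^{-1}X_*\right]+\tr L\,p_2(W).
\end{equation}

Let $\xi_1,\dots,\xi_n$ be the eigenvalues of $W$. By \eqref{E:LW},
\[
L+p_1(W)=(L+W-aI)+p(W)\ge p(W).
\]
Using this and $X_*\le b^2I$, we bound the first term in \eqref{E:two}:
\begin{align*}
\tr\left[R(I+R)^{-1}X_*\right]&\le b^2\tr\left[R(I+R)^{-1}\right]\\
&=b^2\tr\left[p_1(W)\big(L+p_1(W)\big)^{-1}\right]\\
&\le b^2\tr\left[p_1(W)\,p(W)^{-1}\right]=\frac{b^2}{a^2}\sum_{\xi_i>0}\xi_i^2 .
\end{align*}
For the second term we use $p_2(W)\ge0$ and $L\le bI-W$:
\begin{equation}\label{E:second}
\tr L\,p_2(W)\le\tr\left[(bI-W)p_2(W)\right]=\sum_{\xi_i<0}\frac{b-\xi_i}{a-\xi_i}\,\xi_i^2\le\frac ba\sum_{\xi_i<0}\xi_i^2 .
\end{equation}
Thus $2\Delta(X)\le\kappa\tr W^2$, and \eqref{E:PL} follows from \eqref{E:W}.

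Finally, suppose $\Delta(X)\le\alpha/8$. By \eqref{E:W} and \eqref{E:descent} we have $\tr W^2\le2\Delta(X)\le a^2/4$, so $|\xi_i|\le a/2$ for all $i$. We may then take $p(x)=a-x$ on the whole spectrum of $W$, which gives $R=0$ and $p_2(x)=x^2/(a-x)$. Put $Y=X_*$ in \eqref{E:key} and argue as in \eqref{E:second}. This yields
\[
2\Delta(X)\le\sum_i\frac{b-\xi_i}{a-\xi_i}\,\xi_i^2\le\frac{2b-a}{a}\tr W^2\le2\sqrt\kappa\,\tr W^2,
\]
and the last assertion follows from \eqref{E:W}.
\end{proof}

Convergence of the matrices themselves follows, since by \eqref{E:Breg}
\[
2\Delta(X)\ge a\tr\left[X_*^{-\frac12}\big(X^{\frac12}-X_*^{\frac12}\big)^2\right]\ge\kappa^{-\frac12}\big\|X^{\frac12}-X_*^{\frac12}\big\|_2^2 .
\]

The papers \cite{acgs,af} also state their rates in terms of averaged condition numbers. The smaller of these, used in \cite{af}, is $\kappa'=\beta'/\alpha'$, where
\[
\alpha'=\Big(\sum_jw_j\lambda_{\min}(A_j)^{\frac12}\Big)^2,\qquad\beta'=\lambda_{\max}\Big(\sum_jw_jA_j\Big).
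\]
Theorem \ref{T:FP} holds with $\alpha'$ and $\kappa'$ in place of $\alpha$ and $\kappa$. Indeed, the only facts about $a$ and $b$ that we used are the first inequality in \eqref{E:Breg}, the bounds $aX^{-1/2}\le T(X)\le bX^{-1/2}$, and their consequence $X_*\le b^2I$. The two lower bounds hold with $a=\sqrt{\alpha'}$, by applying Theorem \ref{T:main} and Lemma \ref{L:grad} to each $A_j$ separately. The upper bound holds with $b=\sqrt{\beta'}$, because the square root is operator concave and operator monotone.

\begin{proof}[Proof of Theorem \ref{T:local}]
Let $q=(b-a)^2/(b+a)^2$ and $T_j=T_j(X_*)$, so that $\sum w_jT_j=I$. We begin with the usual proof of the Kantorovich inequality. By \eqref{E:Tbound} the spectrum of $Q_j=X_*^{1/4}T_jX_*^{1/4}$ lies in $[a,b]$, and hence $Q_j+abQ_j^{-1}\le(a+b)I$. Since $\sum w_jQ_j=X_*^{1/2}$,
\[
ab\sum_jw_jQ_j^{-1}\le(a+b)I-X_*^{\frac12}\le\frac{(a+b)^2}{4}X_*^{-\frac12}.
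\]
Multiplying on both sides by $X_*^{1/4}$ we get
\begin{equation}\label{E:Kant}
\sum_jw_jT_j^{-1}\le(1-q)^{-1}I .
\end{equation}

For $C\in\PP$ define a self-adjoint operator on $\HH$ by $\mathcal L_C(Z)=CZX_*+X_*ZC$. Since $\langle Z,\mathcal L_CZ\rangle=2\tr(CZX_*Z)$, it is positive definite, and it is linear and increasing in $C$. Let
\[
\mathcal H_j=-DT_j(X_*),\qquad\mathcal H=\sum_jw_j\mathcal H_j=2\nabla^2\varphi(X_*).
\]
Differentiate the first identity in \eqref{E:Ric} at $X_*$ in the direction $Y$. With $Z=\mathcal H_jY$ this gives $T_jYT_j=ZX_*T_j+T_jX_*Z$. In other words,
\[
\mathcal H_j^{-1}=\mathcal L_{T_j^{-1}} .
\]
By the arithmetic--harmonic mean inequality for positive definite operators and \eqref{E:Kant},
\[
\mathcal H\ge\Big(\sum_jw_j\mathcal L_{T_j^{-1}}\Big)^{-1}\ge(1-q)\,\mathcal L_I^{-1}.
\]
For an upper bound, write $Y=\mathcal L_IU$ and $Z=\mathcal H_jY$. Then
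\begin{align*}
\langle Y,\mathcal H_jY\rangle&=2\langle Y,Z\rangle-\langle Z,\mathcal H_j^{-1}Z\rangle\\
&=2\tr(T_jUX_*U)-2\Big\|\big(T_j^{\frac12}U-T_j^{-\frac12}Z\big)X_*^{\frac12}\Big\|_2^2 .
\end{align*}
Summing with the weights $w_j$ we get $\langle Y,\mathcal HY\rangle\le2\tr(UX_*U)=\langle Y,\mathcal L_I^{-1}Y\rangle$. So the eigenvalues of $\mathcal L_I\mathcal H$ lie in $[1-q,1]$.

From \eqref{E:FP} we have $DK(X_*)=\mathrm{id}-\mathcal L_I\mathcal H$. This operator is self-adjoint for the inner product $\langle\cdot,\mathcal H\,\cdot\rangle$, and its eigenvalues lie in $[0,q]$. Since
\[
\Delta(X_*+Y)=\tfrac14\langle Y,\mathcal HY\rangle+o(\|Y\|_2^2),
\]
the left side of \eqref{E:local} is the square of the largest of these eigenvalues. This proves \eqref{E:local}.

For the case of equality let
\[
P=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad c=\frac{a+b}2,
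\]
and give equal weights to the matrices $A_\pm=c^2(I\pm\sqrt q\,P)^2$. Each has eigenvalues $\alpha$ and $\beta$. Here $X_*=c^2I$, $T_\pm=I\pm\sqrt q\,P$ and $T_\pm^{-1}=(I\mp\sqrt q\,P)/(1-q)$. Since $PZ+ZP=0$, we have $\mathcal H_\pm^{-1}Z=2c^2Z/(1-q)$, while $\mathcal L_IZ=2c^2Z$. Hence $DK(X_*)Z=qZ$.
\end{proof}

\section{Appendix}

In view of Corollary \ref{C:mirror} and Theorem \ref{T:local}, one might expect \eqref{E:FPrate} to hold on all of $\PP$ with a multiple of $\sqrt\kappa$ in place of $\kappa$. This is false.

\begin{prop}\label{P:sharp}
There is an absolute constant $c$ with the following property. For every sufficiently large $\kappa$ there are weights $w_j$, matrices $A_j$ with $\alpha I\le A_j\le\kappa\alpha I$, and a matrix $X\in\PP$, $X\ne X_*$, such that
\[
\Delta(K(X))\ge\left(1-\frac{c\log^2\kappa}{\kappa}\right)\Delta(X).
\]
\end{prop}

By \eqref{E:descent}, the constant in \eqref{E:PL} then cannot be smaller than $\kappa/(c\log^2\kappa)$. The proof rests on the behaviour of $K$ near the vertex of the cone.

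\begin{lem}\label{L:Chol}
Let $A_j=M_jM_j^*$, where $M_j$ is lower triangular with positive diagonal, and let $M=\sum w_jM_j$. Let $X_\varepsilon=\mathrm{diag}(\varepsilon^2,\varepsilon^4,\dots,\varepsilon^{2n})$. Then $K(X_\varepsilon)\to MM^*$ as $\varepsilon\to0^+$.
\end{lem}

\begin{proof}
Let $N_j=T_j(X_\varepsilon)X_\varepsilon^{1/2}$. By \eqref{E:Ric} we have $N_jN_j^*=A_j$, so $N_j$ stays bounded. Since $T_j(X_\varepsilon)$ is positive definite, $N_j$ has positive diagonal, and $|(N_j)_{ik}|=\varepsilon^{k-i}|(N_j)_{ki}|\to0$ for $i<k$. By the uniqueness of the Cholesky factorisation, $M_j$ is the only limit point of $N_j$. Finally, $K(X_\varepsilon)=NN^*$ with $N=\sum w_jN_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
Extend $\varphi$ by continuity to positive semidefinite matrices. Then
\[
\varphi(0)-\varphi(Y)=\sum_jw_jF(A_j,Y)-\tfrac12\tr Y .
\]
By Lemma \ref{L:Chol} and \eqref{E:tracenorm},
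\begin{equation}\label{E:gain}
\lim_{\varepsilon\to0}\big[\Delta(X_\varepsilon)-\Delta(K(X_\varepsilon))\big]=\varphi(0)-\varphi(MM^*)\le n\max_j\|M^*M_j\| .
\end{equation}
For a unit vector $e$ put $\sigma=\sum w_j\|M_j^*e\|$. Then
\begin{equation}\label{E:gap}
\lim_{\varepsilon\to0}\Delta(X_\varepsilon)\ge\varphi(0)-\varphi(\sigma^2ee^*)=\sigma^2/2 .
\end{equation}
We will choose the $M_j$ so that \eqref{E:gain} is small and \eqref{E:gap} is large.

Let $r\ge3$, and let $J$ be the shift on $\mathbb C^r$ given by $Je_i=e_{i+1}$ and $Je_r=0$. Write $J=J_1+J_2$, where $J_1$ retains the odd columns of $J$ and $J_2$ the even ones. Put
\[
u=(1,2^{-1},\dots,2^{1-r})^{\mathsf T},\qquad E=e_1e_1^*,\qquad V=(u-e_1)e_1^* .
\]
The matrices $J_1$, $J_2$ and $V$ are strictly lower triangular, have square zero, and have norm at most $1$. For each $r$th root of unity $\omega$ let
\[
N_\omega=(I-2\omega J)^{-1}=\sum_{i=0}^{r-1}(2\omega J)^i .
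\]
Then $\|N_\omega\|\le2^r$, $\|N_\omega^{-1}\|\le3$, and the average of the $N_\omega$ is $I$.

We work on $\mathbb C^r\otimes\mathbb C^r$, so that $n=r^2$. Our family $\{M_j\}$ consists of the $r$ matrices
\begin{align*}
M_\omega&=\big((I+V)\otimes I\big)\big(E\otimes N_\omega+(I-E)\otimes I\big)\\
&=ue_1^*\otimes N_\omega+(I-E)\otimes I,
\end{align*}
each with weight $1/(4r)$, and the three matrices
\[
(I-V)\otimes I,\qquad(I-8J_1)\otimes I,\qquad(I-8J_2)\otimes I,
\]
each with weight $1/4$. All of them are lower triangular with unit diagonal, and satisfy $\|M_j\|\le2^{r+1}$ and $\|M_j^{-1}\|\le9$. So we may take $\alpha=1/81$ and any $\kappa\ge324\cdot4^r$.

The weighted mean of the family is $M=(I-2J)\otimes I$, which has norm at most $3$. Since $(I-2J)^*u=2^{1-r}e_r$,
\[
\|M^*M_\omega\|\le2^{1-r}\|N_\omega\|+3\le5 .
\]
For the other three matrices $\|M^*M_j\|\le27$. So the limit in \eqref{E:gain} is at most $27r^2$.

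Now let $e=e_1\otimes e_r$. We have $|\langle e,M_\omega(e_1\otimes e_1)\rangle|=2^{r-1}$, and hence $\sigma\ge2^{r-3}$. So the limit in \eqref{E:gap} is at least $4^r/128$. It follows that for small $\varepsilon$
\[
\Delta(K(X_\varepsilon))\ge\left(1-4000\,r^24^{-r}\right)\Delta(X_\varepsilon).
\]
Given $\kappa$, choose the largest $r$ with $324\cdot4^r\le\kappa$. Then $r\le\log\kappa$ and $4^{-r}<1296/\kappa$, and the proposition follows.
\end{proof}

Proposition \ref{P:sharp} concerns a single step from a badly conditioned point. We do not know whether the iteration \eqref{E:FP} can stay this slow for many consecutive steps, or whether, up to logarithmic factors, $\sqrt\kappa$ steps always suffice to halve the error.

\begin{thebibliography}{99}

\bibitem{af} A. Afham, \emph{Projected Riemannian gradient descent for the Bures--Wasserstein barycenter: dimension-independent linear convergence at unit step size}, arXiv:2609.03762 (2026).

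\bibitem{ac} M. Agueh and G. Carlier, \emph{Barycenters in the Wasserstein space}, SIAM J. Math. Anal. 43 (2011), 904--924.

\bibitem{acgs} J. M. Altschuler, S. Chewi, P. Gerber and A. J. Stromme, \emph{Averaging on the Bures--Wasserstein manifold: dimension-free convergence of gradient descent}, NeurIPS 2021; corrected version, arXiv:2106.08502.

\bibitem{abcm} P. C. \'Alvarez-Esteban, E. del Barrio, J. A. Cuesta-Albertos and C. Matr\'an, \emph{A fixed-point approach to barycenters in Wasserstein space}, J. Math. Anal. Appl. 441 (2016), 744--762.

\bibitem{ad} K. M. R. Audenaert and N. Datta, \emph{$\alpha$-$z$-R\'enyi relative entropies}, J. Math. Phys. 56 (2015), 022202.

\bibitem{bbt} H. H. Bauschke, J. Bolte and M. Teboulle, \emph{A descent lemma beyond Lipschitz gradient continuity: first-order methods revisited and applications}, Math. Oper. Res. 42 (2017), 330--348.

\bibitem{rbh} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

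\bibitem{bjl} R. Bhatia, T. Jain and Y. Lim, \emph{Strong convexity of sandwiched entropies and related optimization problems}, Rev. Math. Phys. 30 (2018), 1850014; arXiv:1807.00978.

\bibitem{bjl2} R. Bhatia, T. Jain and Y. Lim, \emph{On the Bures--Wasserstein distance between positive definite matrices}, Expo. Math. 37 (2019), 165--191.

\bibitem{brt} S. Brahmachari, R. Rubboli and M. Tomamichel, \emph{A fixed-point algorithm for matrix projections with applications in quantum information}, arXiv:2312.14615.

\bibitem{cmrs} S. Chewi, T. Maunu, P. Rigollet and A. J. Stromme, \emph{Gradient descent algorithms for Bures--Wasserstein barycenters}, Proc. Mach. Learn. Res. 125 (2020), 1276--1304.

\bibitem{lfn} H. Lu, R. M. Freund and Y. Nesterov, \emph{Relatively smooth convex optimization by first-order methods, and applications}, SIAM J. Optim. 28 (2018), 333--354.

\bibitem{mds} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr and M. Tomamichel, \emph{On quantum R\'enyi entropies: a new generalization and some properties}, J. Math. Phys. 54 (2013), 122203.

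\bibitem{sra} S. Sra, \emph{The $p$-Bures--Wasserstein distance via $3\times3$ block matrices (with application to $p$-Bures--Wasserstein barycenters)}, arXiv:2610.15889 (2026).

\bibitem{wwy} M. M. Wilde, A. Winter and D. Yang, \emph{Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy}, Comm. Math. Phys. 331 (2014), 593--622.

\bibitem{zp} Y. Zemel and V. M. Panaretos, \emph{Fr\'echet means and Procrustes analysis in Wasserstein space}, Bernoulli 25 (2019), 932--976.

\end{thebibliography}

\end{document}
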